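# Parameterized Analysis of Reconfigurable Broadcast Networks Needs Exponential Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a reconfigurable broadcast network (RBN), identical finite-state agents send messages that any subset of the other agents may receive. The PSPACE Theorem of Balasubramanian, Guillou and Weil-Kennedy asserts that Boolean combinations of cubes and their reachability sets are counting sets of exponential norm, with membership and emptiness in PSPACE. We show that this theorem is false as stated: the norm can be doubly exponential, and emptiness is EXPSPACE-complete. We prove its remaining assertions, and the corrected upper bounds, using one elementary pruning lemma. As an application, almost-sure coverability is EXPSPACE-complete for RBN and for asynchronous shared-memory systems.

## 1 Introduction

Reconfigurable broadcast networks [6] model crowds of anonymous agents whose communication links may change at any moment. Questions about all population sizes at once are conveniently phrased with *cubes*, which bound the number of agents in each state from below and above. A finite union of cubes is a *counting set*, and its *norm* measures the constants needed to describe it.

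The main result of Balasubramanian, Guillou and Weil-Kennedy, their PSPACE Theorem [1, Theorem 3], concerns a Boolean combination $E$ of counting sets and their forward and backward reachability sets. It makes four assertions:

- **(a)** $E$ describes a counting set;
- **(b)** its norm is at most exponential in the number of states, the size of $E$ and the norms occurring in $E$;
- **(c)** membership in this set is in PSPACE;
- **(d)** emptiness of this set is in PSPACE.

An erratum [2] reports a gap, found by Waldburger, in the norm estimate on which (b) and (d) rest. We know of no later repair or refutation.

**We do not prove the theorem at full strength, because (b) and (d) are false.** The refutation needs no complexity assumption. We prove instead an *EXPSPACE Theorem*, which keeps (a) and (c) and replaces (b) and (d) by bounds of the right order. It also recovers (d) when no reachability set is complemented, which covers cube-reachability.

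The upper bounds come from a single lemma that shortens a run and then rebuilds most of its agents. It replaces the symbolic graph of [1] and the four properties proved about that graph. The ingredients have precedents. Following a few agents exactly and copying the others is the idea behind the symbolic graph of Delzanno et al. [6]. Routing agents by first and last visits comes from the pruning of immediate observation nets by Esparza, Raskin and Weil-Kennedy [8], and is related to the normal form in [1]. We iterate the lemma in the manner of Rackoff [11]. Bouyer et al. [4] obtained doubly exponential bounds for shared-memory systems and, as we recall, Waldburger's thesis [12] develops such bounds for general systems with a copycat property. We therefore claim no novelty for the order of the upper bound.

The lower bound is the main new result. It uses Lipton's repeated squaring by nested loops [10], which Czerner [5] has combined with restarts in population protocols. The obstacle in RBN is that a message able to move one agent can move arbitrarily many. We get around it by locking $K$ out of $K+1$ agents, so that only one can move. A complemented reachability set certifies that there are no more than $K+1$.

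As an application, almost-sure coverability is EXPSPACE-complete for RBN, contrary to [1, Section 5]. The same holds for asynchronous shared-memory systems, which closes the gap between PSPACE and EXPSPACE left in [4].

Section 2 fixes notation. Section 3 proves the pruning lemma and bounds reachability sets. Section 4 proves the EXPSPACE Theorem, including the counterexample, and Section 5 gives the application.

## 2 Preliminaries

We use the model and the norms of [1].

### 2.1 Reconfigurable Broadcast Networks

An *RBN* is a triple $(Q,\Sigma,\delta)$, where $Q$ and $\Sigma$ are finite and $\delta\subseteq Q\times\{!a,?a : a\in\Sigma\}\times Q$. We write $n=|Q|$. A *configuration* is a multiset $C:Q\to\mathbb N$ of agents, and $|C|$ is its size.

In a *step* with letter $a$, one agent takes a transition labelled $!a$, any number of other agents take transitions labelled $?a$, and the rest stay where they are. A *run* is a sequence of steps. The sets $\mathit{post}^*(\mathcal S)$ and $\mathit{pre}^*(\mathcal S)$ consist of the configurations reachable from $\mathcal S$ and of those that can reach $\mathcal S$. Reversing all transitions exchanges these two operators.

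A *round* is like a step, except that one *or more* agents take transitions labelled $!a$. Every round can be realized by a run: one broadcaster goes first and serves all the receivers, and the others then broadcast unheard.

### 2.2 Cubes and Counting Sets

A *cube* is a set $\{C: L\le C\le U\}$ with $L:Q\to\mathbb N$ and $U:Q\to\mathbb N\cup\{\infty\}$. Its *norm* is the larger of $|L|$ and the sum of the finite entries of $U$. For example, ${\uparrow}q=\{C:C(q)\ge1\}$ has norm 1.

A *counting constraint* is a finite list of cubes, and its norm is the largest of their norms. The union of the cubes is a *counting set*. The norm of a counting set is the least norm of a constraint describing it. Input numbers may be written in binary.

A set of configurations has *threshold* $t$ if membership of $C$ depends only on the componentwise minimum $\min(C,t)$. We use three immediate facts.

- Boolean operations preserve threshold $t$, and a set with threshold $t$ has every larger threshold.
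- A counting set of norm at most $N$ has threshold $N+1$.
- A set with threshold $t$ is a counting set of norm at most $nt$. Indeed, the configurations with a given value of $\min(C,t)$ form a cube of norm at most $nt$.

## 3 Reachability sets of counting sets

Fix an RBN with $n\ge 1$ states, and put
$$\beta(s)=(n^2+2)\big((n+1)s+1\big)^n .$$
The next lemma says that the entries above $s$ in a reachable configuration can be replaced, simultaneously, by any numbers from $\beta(s)$ upwards.

**Lemma 1 (Pruning).** *Let $\mathcal C$ be a cube of norm at most $N$, let $D\in\mathit{post}^*(\mathcal C)$, and let $s\ge2N$. Put $T=\{q:D(q)>s\}$. If $D'$ equals $D$ outside $T$ and $D'(q)\ge\beta(s)$ for all $q\in T$, then $D'\in\mathit{post}^*(\mathcal C)$.*

*Proof.* Let $L,U$ be the bounds of $\mathcal C$. Fix a run of length $m$ from $\mathcal C$ to $D$, and name its agents. Step $i$ leads from time $i-1$ to time $i$ and has letter $a_i$.

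*Tracking.* For each state $p$, track all agents starting in $p$ if $U(p)$ is finite, and $L(p)$ of them otherwise. These are at most $2N$ agents. Also track all agents ending outside $T$. In total, at most $k=(n+1)s$ agents are tracked.

Every untracked agent starts in a state with $U(p)=\infty$ and ends in $T$. Since $s\ge2N$, every $q\in T$ is the final state of some untracked agent.

*Marking.* Let $\mathrm{first}(r)$ be the first time at which an untracked agent is in state $r$. Let $\mathrm{last}(r,q)$ be the last time at which an untracked agent with final state $q$ is in $r$. Whenever these times exist, mark step $\mathrm{first}(r)$ if $\mathrm{first}(r)>0$, and mark step $\mathrm{last}(r,q)+1$ if $r\ne q$. At most $n+n(n-1)=n^2$ steps are marked.

An additional agent then has the following routes, in which a move at step $i$ always uses a transition with letter $a_i$.

- **(A)** It can start in the initial state of some untracked agent and reach $r$, moving only at marked steps $i\le\mathrm{first}(r)$.
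- **(B)** It can go from $r$ to $q$, moving only at marked steps $i>\mathrm{last}(r,q)$.

For (A), use induction on $\mathrm{first}(r)$. If this time is positive, the marked step enters $r$ from a state $r'$ with $\mathrm{first}(r')<\mathrm{first}(r)$. For (B), use downward induction on $\mathrm{last}(r,q)$. If $r\ne q$, the marked step leads from $r$ to a state $r'$ with $\mathrm{last}(r',q)>\mathrm{last}(r,q)$.

*Shortening.* Discard the untracked agents. The marked steps cut the times $0,\dots,m$ into at most $n^2+1$ intervals. Within each interval, the multiset of tracked agents follows a walk through at most $(k+1)^n$ values. Erase the cycles of this walk. Fewer than $(n^2+1)(k+1)^n$ steps survive in all, including every marked step. We keep their original numbers.

Agents are anonymous, so the surviving moves still take the tracked agents from their initial multiset to their final one. However, some steps may now lack a broadcaster.

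*Rebuilding.* Suppose that the broadcaster of a surviving step $i$ was untracked, moved from $r$ to $r'$, and ended in $q$. Then $\mathrm{first}(r)<i\le\mathrm{last}(r',q)$. Add an agent that reaches $r$ by (A), makes this broadcast at step $i$, and continues to $q$ by (B).

After these additions, every surviving step is a round. There are at most $k+(n^2+1)(k+1)^n\le\beta(s)$ agents, and the final configuration equals $D$ outside $T$. For each $q\in T$, add agents that reach $q$ by (A) and stay there, until exactly $D'(q)$ agents end in $q$.

We now have a sequence of rounds ending in $D'$. It starts in $\mathcal C$, because the tracked agents alone satisfy the bounds and all added agents start in states with no upper bound. ∎

Put $t_0=2N$ and $t_{i+1}=\beta(t_i)$. This sequence is strictly increasing. Since $\beta(s)\le x^{2n+2}$ whenever $x\ge\max(s,n+2)$, we have
$$t_i\le(2N+n+2)^{(2n+2)^i}.\tag{1}$$

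**Theorem 1.** *If $\mathcal S$ is a counting set of norm at most $N$, then $\mathit{post}^*(\mathcal S)$ and $\mathit{pre}^*(\mathcal S)$ have threshold $t_{n+1}$.*

*Proof.* By taking unions and reversing transitions, it suffices to treat $\mathit{post}^*(\mathcal C)$ for a cube $\mathcal C$. Let $D$ belong to this set, and suppose $\min(D,t_{n+1})=\min(D',t_{n+1})$.

One of the $n+1$ intervals $(t_i,t_{i+1}]$, $0\le i\le n$, contains none of the $n$ entries of $D$. Where $D(q)\le t_i$, we have $D'(q)=D(q)$. Elsewhere $D(q)>t_{i+1}$, and so $D'(q)\ge t_{i+1}=\beta(t_i)$. Apply Lemma 1 with $s=t_i$. ∎

In particular, $\mathit{post}^*$ and $\mathit{pre}^*$ map counting sets to counting sets. This is the closure property used in [1, Section 6] to characterize the predicates computed by RBN protocols, so our counterexample does not affect that application.

## 4 The EXPSPACE Theorem

Following [1], a *nice expression* is generated by
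$$E::=\Gamma\mid\mathit{post}^*(\Gamma)\mid\mathit{pre}^*(\Gamma)\mid E\cap E\mid E\cup E\mid\overline E,$$
where $\Gamma$ is a counting constraint. It describes a set $[E]$ of configurations. Its size $|E|$ is the number of its atoms and complement signs. We call $E$ *positive* if no $\mathit{post}^*$ or $\mathit{pre}^*$ occurs under a complement. The RBN is part of the input in all decision problems.

**Theorem 2 (EXPSPACE Theorem).** *Let $E$ be a nice expression over an RBN with $n$ states, whose constraints have norm at most $N$.*

1. *$[E]$ is a counting set of norm at most $n(2N+n+2)^{(2n+2)^{n+1}}$.*
2. *Membership in $[E]$ is in PSPACE.*
3. *Emptiness of $[E]$ is in EXPSPACE, and in PSPACE for positive $E$.*

*Moreover:*

4. *For every $d\ge1$ there is an instance with $n,N=O(d)$ and $|E|=4$ in which $[E]$ has norm greater than $2^{2^d}$.*
5. *Emptiness is EXPSPACE-hard, already for $|E|=4$.*

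Part 4 refutes (b). Part 5 refutes (d), since $\mathrm{PSPACE}\ne\mathrm{EXPSPACE}$ by the space hierarchy theorem.

### 4.1 The upper bounds

*Proof of parts 1–3.* By Theorem 1, every atom has threshold $t_{n+1}$. Hence so does $[E]$, and (1) gives part 1.

To test $C\in\mathit{post}^*(\Gamma)$, guess a configuration of size $|C|$ satisfying $\Gamma$, and then guess a run to $C$ one step at a time. Steps preserve size, so polynomial space suffices when multiplicities are written in binary. The case of $\mathit{pre}^*$ is symmetric. By Savitch's theorem we can evaluate each atom, and thus $E$, in deterministic polynomial space. This is part 2.

If $[E]$ is nonempty, it has an element with all entries at most $t_{n+1}$. By (1), such configurations can be enumerated and tested in exponential space.

Finally, let $E$ be positive and $D\in[E]$. Obtain $D'$ by replacing each entry above $2N$ by $t_1$. Then $D$ and $D'$ satisfy the same constraints of $E$. By Lemma 1 and its reversal, $D'$ lies in every reachability atom that contains $D$. Hence $D'\in[E]$. The entries of $D'$ are at most $t_1$ and so have polynomially many bits. Enumeration now needs only polynomial space. ∎

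*Cube-reachability* asks whether the positive expression $\mathit{post}^*(\mathcal C)\cap\mathcal C'$ is nonempty, for cubes $\mathcal C,\mathcal C'$. It is PSPACE-hard [6, Theorem 5.5], so we recover the following claim of [1].

**Corollary 1.** *The cube-reachability problem of RBN is PSPACE-complete.*

### 4.2 Programs

We describe the networks for the lower bounds as programs. A *program* is a list of procedures $P_0,\dots,P_r$. Each is a finite automaton whose edges are labelled $!a$, $?a$ or $\mathsf{call}\ P_i$, and it may call only procedures later in the list. We write procedures using sequencing, choice and Kleene star. Silent edges broadcast a letter $\tau$ that nobody receives.

Each procedure is run by one agent, its *controller*. For $i\ge1$, we add to $P_i$ a state $\mathit{idle}_i$ and transitions
$$\mathit{idle}_i\xrightarrow{?\mathit{call}_i}\mathit{entry}_i,\qquad \mathit{exit}_i\xrightarrow{!\mathit{ret}_i}\mathit{idle}_i .$$
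An edge from $u$ to $v$ labelled $\mathsf{call}\ P_i$ becomes $u\xrightarrow{!\mathit{call}_i}w\xrightarrow{?\mathit{ret}_i}v$, with a fresh *waiting* state $w$. A controller is *active* if it is neither idle nor waiting.

Start with the controller of $P_0$ active and all others idle. As long as every call and return message is received, exactly one controller is active and the waiting ones form its call stack. If such a message is lost, all controllers are idle or waiting, and none ever moves again. Thus the controllers perform exactly the ordinary sequential executions of the program, possibly stopping early.

### 4.3 Hourglasses

An *hourglass* $h$ has two *bulbs* $b\in\{0,1\}$, each with two states $\mathit{free}_{h,b}$ and $\mathit{locked}_{h,b}$. The agents in these four states are its *grains*. Its transitions are
$$
\begin{aligned}
\mathit{free}_{h,b}&\xrightarrow{!\mathit{lock}_{h,b}}\mathit{locked}_{h,b}, &\qquad
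\mathit{locked}_{h,b}&\xrightarrow{?\mathit{open}_h}\mathit{free}_{h,b},\\
\mathit{free}_{h,b}&\xrightarrow{!\mathit{see}_{h,b}}\mathit{free}_{h,b}, &
\mathit{free}_{h,b}&\xrightarrow{?\mathit{flip}_h}\mathit{free}_{h,1-b}.
\end{aligned}
$$
The number of grains of $h$ never changes. A grain may lock itself at any time, but it can unlock or change bulb only on a message from a controller.

Fix $d\ge1$ and put $K_j=2^{2^j}$, so that $K_0=2$ and $K_{j+1}=K_j^2$. We use two hourglasses $x_j,y_j$ of *level* $j$ for each $0\le j<d$, and some hourglasses of level $d$ to be specified later. An hourglass of level $j$ is *exact* if it has $K_j+1$ grains. It is *at rest* if all its grains are free and in bulb 0.

For an hourglass $h$, a nonempty $B\subseteq\{0,1\}$ and a program fragment $\pi$, define the macros
$$
\begin{aligned}
\mathsf{take}(h,B)&=\text{choose } b\in B;\ ?\mathit{lock}_{h,b}\\
\mathsf{drip}(h,B)&=\mathsf{call}\ \mathsf{Lock}(h,B);\ !\mathit{flip}_h;\ !\mathit{open}_h\\
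\mathsf{loop}(h,\pi)&=\mathsf{drip}(h,\{0\});\ \pi;\ \big(\mathsf{drip}(h,\{0,1\});\ \pi\big)^*;\ \mathsf{drip}(h,\{1\});\ !\mathit{flip}_h
\end{aligned}
$$
and the procedure
$$
\mathsf{Lock}(h,B)=
\begin{cases}
\mathsf{take}(h,B);\ \mathsf{take}(h,B)&\text{if $h$ has level }0,\\
\mathsf{loop}\big(x_j,\ \mathsf{loop}(y_j,\ \mathsf{take}(h,B))\big)&\text{if $h$ has level }j+1.
\end{cases}
$$
There are three procedures per hourglass, each of constant size. We list them by decreasing level. During a call of $\mathsf{Lock}(h,B)$, the letters $\mathit{flip}_g$ and $\mathit{open}_g$ are broadcast only for hourglasses $g$ of lower level than $h$.

#### First property: Soundness

This property holds whatever the states of the grains are when the call begins.

**Lemma 2.** *Let $h$ have level $j$, and let all hourglasses of lower level be exact. Whenever a call of $\mathsf{Lock}(h,B)$ returns, at least $K_j$ grains of $h$ are locked in bulbs from $B$.*

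*Proof.* Each $\mathsf{take}(h,B)$ locks a new grain in a bulb from $B$, and that grain stays locked until the call returns. So it suffices to count the takes. We use induction on the level. At level 0 there are two takes.

For level $j+1$, consider a complete execution of either loop, say $\mathsf{loop}(g,\pi)$ with $g\in\{x_j,y_j\}$. Its body $\pi$ never broadcasts $\mathit{flip}_g$. By induction, at least $K_j$ of the $K_j+1$ grains of $g$ are locked when a drip broadcasts $\mathit{flip}_g$. Hence *each drip moves at most one grain of $g$ to the other bulb*.

The first drip locks $K_j$ grains in bulb 0, so afterwards bulb 1 holds at most one grain. The last drip locks $K_j$ grains in bulb 1 before its flip. There are therefore at least $K_j-1$ drips in between, and $\pi$ is executed at least $K_j$ times. The two nested loops thus execute at least $K_j^2=K_{j+1}$ takes. ∎

#### Second property: Completeness

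**Lemma 3.** *Let $h$ have level $j$, and let all hourglasses of lower level be exact and at rest. Let $A$ be a set of $K_j$ free grains of $h$ in bulbs from $B$. Then $\mathsf{Lock}(h,B)$ can be executed so that, on return, the grains of $A$ are locked and all other grains are in their original states.*

*Proof.* We again use induction, and level 0 is clear. For level $j+1$, execute each $\mathsf{loop}(g,\pi)$, with $g\in\{x_j,y_j\}$ at rest, as follows.

In the first drip, and in each of $K_j-1$ middle drips, pick a grain in bulb 0. Lock the other $K_j$ grains by induction, flip the chosen grain, and unlock the others. Bulb 1 now holds $K_j$ grains. In the last drip, lock these, let the flip go unheard, and unlock them. The final flip returns them to bulb 0.

This executes $\pi$ exactly $K_j$ times and leaves $g$ at rest. The levels below $j$ are at rest between drips, so the induction hypothesis applies to every call. The nested loops execute exactly $K_{j+1}$ takes, and we use each one to lock another grain of $A$. ∎

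### 4.4 The lower bounds

A *counter machine* is a finite automaton whose edges increment a counter, decrement a positive counter, or test a counter for zero. Counters start at zero, and the machine *halts* if some run reaches its final location. We use the following classical fact, which is also the starting point of Lipton's bound [9, 10]; see [7] for an exposition.

> Given $d$ in unary and a counter machine $M$ whose counters never exceed $2^{2^d}$, deciding whether $M$ halts is EXPSPACE-hard under polynomial-time reductions.

Given such $M$ and $d$, take one hourglass $c$ of level $d$ for each counter. The number of grains in bulb 1 represents the value of the counter. Define
$$
\begin{aligned}
\mathsf{zero}(h)&=\mathsf{call}\ \mathsf{Lock}(h,\{0\});\ ?\mathit{see}_{h,0};\ !\mathit{open}_h\\
\mathsf{move}(c,b)&=\mathsf{call}\ \mathsf{Lock}(c,\{0,1\});\ ?\mathit{see}_{c,b};\ !\mathit{flip}_c;\ ?\mathit{see}_{c,1-b};\ !\mathit{open}_c .
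\end{aligned}
$$
The main procedure $P_0$ chooses between two branches.

- $\mathsf{Sim}$ executes $\mathsf{zero}(h)$ for every hourglass $h$. It then runs $M$, using $\mathsf{move}(c,0)$ for increments, $\mathsf{move}(c,1)$ for decrements and $\mathsf{zero}(c)$ for zero tests. From the final location of $M$ it enters a new state $\mathit{halt}$.
- $\mathsf{Audit}$ chooses an hourglass $h$, executes $\mathsf{call}\ \mathsf{Lock}(h,\{0\});\ ?\mathit{lock}_{h,0};\ ?\mathit{lock}_{h,0}$, and enters a new state $\mathit{err}$.

The resulting RBN $\mathcal R_M$ has $O(d+|M|)$ states and can be built in polynomial time.

Let $\mathcal I$ be the cube with one agent at the entry of $P_0$, one in each idle state, any number in each $\mathit{free}_{h,0}$, and none elsewhere. Let $C^\star$ be the unique element of $\mathcal I$ in which all hourglasses are exact. Put
$$E_M=\mathcal I\ \cap\ \mathit{pre}^*({\uparrow}\mathit{halt})\ \cap\ \overline{\mathit{pre}^*({\uparrow}\mathit{err})}.$$

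**Lemma 4.** *If $M$ halts then $[E_M]=\{C^\star\}$. Otherwise $[E_M]=\emptyset$.*

*Proof.* Let $C\in\mathcal I$ differ from $C^\star$, and let $h$ be an inexact hourglass of least level $j$. There are two cases.

- *$h$ has at most $K_j$ grains.* By Lemma 2, completing $\mathsf{zero}(h)$ requires $K_j$ locked grains and a free one. So $\mathit{halt}$ is unreachable.
- *$h$ has at least $K_j+2$ grains.* By Lemma 3, $\mathsf{Audit}$ can lock $K_j$ of them and then two more. So $\mathit{err}$ is reachable.

In both cases $C\notin[E_M]$.

Now start from $C^\star$. By Lemma 2, completing $\mathsf{Audit}$ requires $K_j+2$ grains in some hourglass of level $j$, so $\mathit{err}$ is unreachable. It remains to show that $\mathit{halt}$ is reachable exactly when $M$ halts.

By Lemma 2, a completed $\mathsf{zero}(c)$ finds all $K_d+1$ grains in bulb 0, and it moves none of them to bulb 1. In a completed $\mathsf{move}(c,b)$, at most one grain of $c$ is free after the call. That grain is seen in bulb $b$ before the flip and in bulb $1-b$ after it. So exactly one grain moves, in the required direction. Neither macro changes the value of another counter. A run to $\mathit{halt}$ therefore yields a halting run of $M$.

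Conversely, Lemma 3 lets us execute the initial tests and every operation of a halting run of $M$. We choose a grain in the required bulb, lock all the others, perform the observations and any flip, and unlock. For an increment, such a grain exists because the counter is at most $K_d$. After each operation all grains are free and the levels below $d$ are at rest. ∎

*Proof of Theorem 2, parts 4 and 5.* We have $|E_M|=4$. Part 5 follows from Lemma 4, since EXPSPACE is closed under complement.

For part 4, let $M$ have one counter and halt immediately. Then $n,N=O(d)$ and $[E_M]=\{C^\star\}$. Any constraint describing this set contains a cube with lower bound $C^\star$, so its norm is at least $|C^\star|>2^{2^d}$. ∎

**Remark 1.** The example also refutes the exponential bound for a single reachability set [1, Theorem 2]. In a finite set with threshold $t$, all entries are below $t$. So $\{C^\star\}$ does not have threshold $K_d+1$, whereas $\mathcal I$ does. Hence one of $\mathit{pre}^*({\uparrow}\mathit{halt})$ and $\mathit{pre}^*({\uparrow}\mathit{err})$ has norm greater than $2^{2^d}$, although both target cubes have norm 1.

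## 5 Application: Almost-sure coverability

### 5.1 The almost-sure coverability problem

Fix an RBN with states $\mathit{init}$ and $\mathit{fin}$. Call a configuration *dead* if it lies outside $\mathit{pre}^*({\uparrow}\mathit{fin})$. The configuration $k\cdot\mathit{init}$ *almost-surely covers* $\mathit{fin}$ if it cannot reach a dead configuration. A number $k_0\ge1$ is a *positive cut-off* if this holds for all $k\ge k_0$, and a *negative cut-off* if it fails for all $k\ge k_0$.

A cut-off always exists, and its sign can be decided in EXPSPACE [3, 4]. This also follows from Section 4.1. The dead configurations reachable from some $k\cdot\mathit{init}$ form a set described by a nice expression, with a doubly exponential threshold $t$. If this set has an element whose largest entry is $t$, it has elements of every sufficiently large size. Otherwise it is finite. Enumeration distinguishes the two cases in exponential space.

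**Theorem 3.** *Determining the sign of the cut-off of an RBN is EXPSPACE-complete. The least cut-off can be doubly exponential in the number of states.*

### 5.2 EXPSPACE-hardness of the almost-sure coverability problem

We modify $\mathcal R_M$ so that it first runs $\mathsf{Sim}$ and then retries $\mathsf{Audit}$ as often as it likes. The test for duplicate controllers and the sink for spare agents follow the PSPACE-hardness proof in [1]. The states of a procedure include its idle and waiting states.

1. Give each $\mathit{idle}_i$ a self-loop $!\mathit{here}_i$. Let $\mathsf{poll}$ be the sequence $?\mathit{here}_1;\dots;?\mathit{here}_r$.
2. Add transitions $?\mathit{reset}$ from every state of $P_i$, $i\ge1$, to $\mathit{idle}_i$, and from every state of an hourglass $h$ to $\mathit{free}_{h,0}$.
3. Replace $P_0$ by $\mathsf{poll};\ \mathsf{Sim};\ !\mathit{reset};\ \mathsf{poll};\ \mathsf{Audit}$. The reset is sent from $\mathit{halt}$, and $\mathit{err}$ is renamed $\mathit{fin}$. Every state of $P_0$ before $\mathit{halt}$ gets a silent transition to $\mathit{fin}$. Every state after $\mathit{halt}$, except $\mathit{fin}$, gets a silent transition back to $\mathit{halt}$.
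4. For every state $u\ne\mathit{fin}$ of $P_i$, $i\ge0$, add $u\xrightarrow{!\mathit{twin}_i}u$ and $u\xrightarrow{?\mathit{twin}_i}\mathit{fin}$.
5. Add states $\mathit{init}$ and $\mathit{sink}$. From $\mathit{init}$, add a silent transition to $\mathit{fin}$ and a transition $!\mathit{go}$ to the entry of $P_0$. Also add transitions $?\mathit{go}$ from $\mathit{init}$ to $\mathit{sink}$, to each idle state and to each $\mathit{free}_{h,0}$.

No transition leaves $\mathit{fin}$ or $\mathit{sink}$.

**Lemma 5.** *For $k\ge1$, a dead configuration is reachable from $k\cdot\mathit{init}$ if and only if $M$ halts and $k\ge|C^\star|$.*

*Proof.* Suppose that $M$ halts and $k\ge|C^\star|$. One broadcast of $\mathit{go}$ creates $C^\star$ and sends the other agents to $\mathit{sink}$. Run $\mathsf{poll}$ and $\mathsf{Sim}$ up to $\mathit{halt}$. We claim that the resulting configuration is dead.

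No agent is in $\mathit{init}$ and each procedure has one controller. So the only way to reach $\mathit{fin}$ is to complete $!\mathit{reset};\mathsf{poll};\mathsf{Audit}$ without returning to $\mathit{halt}$. The reset may be missed by some agents. However, once $\mathit{here}_i$ is received, the controller of $P_i$ stays idle for the rest of the poll. This follows by induction on $i$: only $P_0,\dots,P_{i-1}$ can call it, and these are polling or idle.

Thus $\mathsf{Audit}$ starts with all other controllers idle and is executed sequentially. All hourglasses are exact, so by Lemma 2 it cannot be completed. This proves the claim.

Conversely, consider a run from $k\cdot\mathit{init}$ to a dead configuration $D$. No agent ever enters $\mathit{fin}$, and none remains in $\mathit{init}$. An agent that enters a procedure therefore stays in it, and by item 4 each procedure has at most one agent. It follows that $\mathit{go}$ is broadcast exactly once, at the first step, and that all agents leave $\mathit{init}$ in that step.

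Let $C$ be the configuration after this step, ignoring $\mathit{sink}$. Since $D$ is dead, item 3 shows that the main controller has completed the first poll and $\mathsf{Sim}$. The poll shows that every procedure has a controller. Viewed in $\mathcal R_M$, we thus have $C\in\mathcal I\cap\mathit{pre}^*({\uparrow}\mathit{halt})$.

From $D$, the main controller can return to $\mathit{halt}$, reset all other controllers and all grains, and complete the poll. It then starts $\mathsf{Audit}$ with the other agents placed as in $C$. As $D$ is dead, $C\notin\mathit{pre}^*({\uparrow}\mathit{err})$ in $\mathcal R_M$. Hence $C\in[E_M]$. By Lemma 4, $M$ halts and $C=C^\star$, so $k\ge|C^\star|$. ∎

*Proof of Theorem 3.* The upper bound was shown in Section 5.1. By Lemma 5, the cut-off is negative exactly when $M$ halts, which gives hardness. If $M$ has one counter and halts immediately, the network has $O(d)$ states and its least cut-off is $|C^\star|>2^{2^d}$. ∎

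The result carries over to *asynchronous shared-memory systems* (ASMS), whose agents read and write one shared register. Cut-offs are defined in the same way, for a given initial register value $\#$.

**Corollary 2.** *Determining the sign of the cut-off of an ASMS is EXPSPACE-complete.*

*Proof.* The upper bound is proved in [4]. For hardness, use the translation of [3, Section 4.1]. It replaces each broadcast or reception of $a$ by a write or read of $a$ into an intermediate state, followed by a write of $\#$. It is shown there that $C$ reaches $C'$ in the RBN if and only if $(C,\#)$ reaches $(C',\#)$ in the ASMS.

From any ASMS configuration reachable from $(k\cdot\mathit{init},\#)$, let the agents in intermediate states write $\#$. If the register held another value, its writer is one of these agents. We therefore arrive at some $(C',\#)$ with $C'$ an RBN configuration, and no agent has left $\mathit{fin}$.

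Consequently such a $(C',\#)$ is dead exactly when $C'$ is dead, and every reachable dead configuration leads to a dead one of this form. The translation thus preserves almost-sure coverability for each $k$, and Theorem 3 applies. ∎
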